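\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Var}{Var}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{How Much Can an Almost Correct Model Cheat?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If every assumption of a model is almost true, how false can its conclusions be? Eliaz, Spiegler and Weiss showed that a recursive model can report a nearly perfect correlation between unrelated variables while getting each variable's distribution right. They asked which sparse collection of tests would prevent this. We give a sharp answer for tests of conditional independence. If an $n$-variable model with a perfect graph passes at most $n-1$ specified tests with tolerance $\eps$, then on Fisher's $z$ scale each of its correlations is within $\pi^{-1}\arcsin(\eps)\log n+4\artanh\eps$ of the truth. This holds for every distribution, under linear or nonparametric estimation. For every true correlation, the leading term is attained by a model that passes all its conditional-independence tests. Cheating therefore requires a number of variables that is exponential in $1/\eps$. Against equation-by-equation tests, order $1/\eps^2$ variables are enough.
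\end{abstract}

\section{Introduction}

Users of a model seldom believe that its assumptions are exactly true. They hope that the assumptions are close enough to the truth for the conclusions to be useful. In a recursive model, the assumptions are statements of conditional independence, and the conclusions are correlations or causal effects. We ask how much accuracy is lost on the way from the former to the latter.

Our starting point is Eliaz, Spiegler and Weiss (2019, 2021; henceforth ESW). Their analyst wants to convince an audience that $x_1$ and $x_n$ are strongly related, when their true correlation is $r$. He picks auxiliary variables and a recursive model, fits the model honestly, and reports the correlation it implies. The audience checks only the mean and variance of each variable. ESW show that this check generically confines the analyst to \emph{perfect} graphs, in which any two parents of a node are linked. The largest correlation he can then report is
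\begin{equation}\label{esw}
\left(\cos\frac{\arccos r}{n-1}\right)^{n-1},
\end{equation}
which tends to one. ESW close with the audience's problem. Is there a sparse collection of misspecification tests that restrains the analyst without discarding too many useful models?

The natural candidates are tests of the model's own assumptions. These tests need a tolerance, since an audience that insists on exact independence will accept hardly any model. The issue is whether the analyst can assemble many tolerated violations into one large false conclusion.

\medskip
\noindent\textit{A three-variable example}

\noindent The chain $x_1\to x_2\to x_3$ reports $\hat\rho_{13}=\rho_{12}\rho_{23}$. It assumes that the partial correlation between $x_1$ and $x_3$ given $x_2$ is zero. Suppose that $r=0$ and that the audience tolerates a partial correlation of size $\eps$. Then
\[
|\rho_{12}\rho_{23}|\le\eps\sqrt{(1-\rho_{12}^2)(1-\rho_{23}^2)}\le\eps\,(1-|\rho_{12}\rho_{23}|),
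\]
so $\hat\rho_{13}\le\eps/(1+\eps)$. At $\eps=1$ this is ESW's value of $\frac12$. For small $\eps$, the conclusion is about as accurate as the assumption.

Larger models behave differently. Imagine a subsidy that raises sales in the week it is paid, but only by bringing purchases forward. Let its standardized effect $\ell$ weeks later be $-\eps/(\pi\ell)$, and suppose that the analyst omits these lags. The omitted covariances between subsidies before any date and sales after it form a multiple of Hilbert's matrix. That matrix has norm at most $\pi$, so no such split of the data reveals a correlation above $\eps$. Yet the omitted effects add up to about $(\eps/\pi)\log n$. This is only a first-order calculation, but it turns out to identify the worst case.

\medskip
\noindent\textit{Review of the results}

\noindent Let $z(\rho)=\artanh\rho$ be Fisher's transformation. Our main result, in Section 3, is that the largest value of $z(\hat\rho_{1n})-z(r)$ among perfect models that pass the tests is
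\begin{equation}\label{law}
\frac{\arcsin\eps}{\pi}\,\log n ,
\end{equation}
up to an additive error between $-2z(\eps)$ and $4z(\eps)$. The error bounds depend on neither $n$ nor $r$. The upper bound uses at most $n-1$ tests, which can be read off the graph. The lower bound survives all the conditional-independence tests that the model implies, of which there may be exponentially many. So the sparse collection is essentially as good as the complete one. Neither linearity nor normality is needed.

For fixed $\eps$, the largest reportable correlation falls short of one by an amount of order $n^{-(2/\pi)\arcsin\eps}$. As $\eps\to1$, the exponent approaches that of (\ref{esw}).

Section 4 shows that the choice of tests matters. Checking each equation for omitted variables lets the analyst cheat with order $\eps^{-2}$ variables. So does checking every conditional independence without requiring a perfect graph. The Appendix gives tests that restrain imperfect linear models as well.

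\medskip
\noindent\textit{Related literature}

\noindent We use Spiegler's (2016, 2017) representation of misspecified beliefs by Bayesian networks. Testing a graph through its conditional independences is standard practice (Shipley (2000), Pearl (2009)). Cinelli and Hazlett (2020) bound omitted-variable bias in a single regression in terms of partial correlations.

Several papers study approximate conditional independence. Kenig (2021) bounds the conditional mutual information of any implied statement by the \emph{sum} of the violations in the individual equations. Drton et al.\ (2024) ask what follows when one near-independence is added to a Gaussian graphical model. Boix-Adser\`a et al.\ (2021) show that local errors can accumulate when a tree is fitted to misspecified data. We are not aware of an earlier sharp bound on a fitted model's correlations in terms of the \emph{largest} violation.

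The mathematical antecedents lie in prediction theory. The idea of converting a bound on the correlation between past and future into a sector condition, and with it the arcsine, is due to Helson and Szeg\H{o} (1960). Power-law bounds for finite bases with a given past--future angle appear in McCarthy and Schwartz (1965) and Nikolski (2013). These concern the case in which nothing is conditioned on. Related logarithmic and power growth is known for triangular truncation (Kwapie\'n and Pe\l czy\'nski (1970)) and for orthogonal polynomials (Denisov (2016)). Our reduction from a graph to a path of cliques follows ESW. Our extremal example is built from the fractional difference operator (Granger and Joyeux (1980)).

\section{The Model}

Let $p$ be the true distribution of $x_1,\dots,x_n$. The variables $x_1$ and $x_n$ are standardized, and their correlation is $r$. A model is a directed acyclic graph (DAG) $G$, in which node $k$ has parents $R(k)\subseteq\{1,\dots,k-1\}$. We treat two estimation procedures together.

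\begin{itemize}
\item \textit{Linear.} All variables are standardized. The analyst regresses each $x_k$ on $x_{R(k)}$, assumed linearly independent, and obtains a residual $\eta_k$. He computes second moments as if the residuals were uncorrelated. Here $H_A$ denotes the linear span of the variables $x_A$.
\item \textit{Nonparametric.} The auxiliary variables take values in arbitrary standard Borel spaces. The analyst computes moments under $p_G=\prod_kp(x_k\mid x_{R(k)})$. Here $H_A$ denotes the space of all mean-zero, square-integrable functions of $x_A$.
\end{itemize}

Inner products and norms are those of $L^2(p)$, and $P_A$ is the orthogonal projection onto $H_A$. We write $\hat E$ for the analyst's expectation and $\hat\rho_{1n}$ for the correlation he reports.

A \emph{clique} is a set of pairwise linked nodes, and $G$ is \emph{perfect} if every $R(k)$ is a clique. A perfect model reproduces the distribution of every clique (its covariance matrix, in the linear version). Conversely, a linear model that reproduces all variances at a generic covariance matrix is perfect (ESW (2019), Lemma 1). We assume perfection except in Section 4 and the Appendix.

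\begin{definition}
For disjoint sets $A,B,C$, let $\kappa(A,B\mid C)$ be the smallest $\kappa\ge0$ such that
\[
|\langle f-P_Cf,\;g-P_Cg\rangle|\le\kappa\,\|f-P_Cf\|\,\|g-P_Cg\|
\]
for all $f\in H_{A\cup C}$ and $g\in H_{B\cup C}$. The statement $x_A\perp x_B\mid x_C$ \emph{passes with tolerance} $\eps$ if $\kappa(A,B\mid C)\le\eps$.
\end{definition}

In the linear version, $\kappa$ is the largest partial canonical correlation. In the nonparametric version, it is the conditional maximal correlation. For Gaussian $p$ the two coincide, by the theorem of Kolmogorov and Rozanov (1960) applied conditionally on $x_C$.

We compare three collections of tests.

\begin{itemize}
\item \textit{All tests.} These are all the statements that $G$ implies by $d$-separation. For perfect $G$, this means that every undirected path from $A$ to $B$ meets $C$.
\item \textit{Equation tests.} For each $k$, the audience tests that $x_k$ is independent of the earlier variables outside $R(k)$, given $x_{R(k)}$.
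\item \textit{Separator tests.} The maximal cliques of a perfect DAG can be arranged in a \emph{junction tree}, in which the cliques containing any given node form a subtree (Cowell et al.\ (1999)). Fix such a tree. Each edge splits it in two, and the cliques at the ends of the edge intersect in a set $S$, possibly empty. The audience tests that the remaining variables on the two sides are independent given $x_S$. There are at most $n$ maximal cliques, hence at most $n-1$ tests.
\end{itemize}

\noindent\textit{Comments on the audience's tests}

\noindent An audience that knows which correlation will be reported, and can measure it, should simply do so. We have three other situations in mind. In the first, a model is certified once and then consulted on many questions. In the second, data are available only one equation at a time, and $\eps$ expresses the audience's confidence in the assumptions. Our result is then a sensitivity bound. In the third, the audience can run tests but never observes $x_n$ together with $x_1$. Corollary \ref{cor2} covers this case.

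The tests leave room for useful approximations. Suppose that the true covariance matrix lies between $1-\eps$ and $1+\eps$ times one for which the model is correct. Then a linear model passes all tests, however large it is (Lemma \ref{basic}).

\section{The Main Result}

Define
\[
T(n,\eps)=\frac{\arcsin\eps}{\pi}\log n+4z(\eps).
\]

\begin{theorem}\label{main}
Let $\eps\in(0,1)$ and $r\in(-1,1)$. The following statements hold in both the linear and the nonparametric version.

\noindent(i) For every $p$ and every perfect model with at most $n$ variables that passes the separator tests with tolerance $\eps$,
\[
|z(\hat\rho_{1n})-z(r)|\le T(n,\eps).
\]
The same bound holds for the correlation between any unit vectors $f\in H_C$ and $g\in H_{C'}$, where $C$ and $C'$ are cliques. (A true correlation of $\pm1$ is estimated exactly.)

\noindent(ii) For every $n\ge4$, there are a Gaussian $p$ with $\rho_{1n}=r$ and a perfect model with at most $n$ variables that passes all tests with tolerance $\eps$, such that
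\[
z(\hat\rho_{1n})-z(r)\ge\frac{\arcsin\eps}{\pi}\log n-2z(\eps).
\]
\end{theorem}

Part (i) protects every pairwise correlation at once. It also covers standardized causal effects. In a linear model, the estimated total effect of $x_k$ on $x_n$ is $\hat E(\eta_kx_n)/\|\eta_k\|^2$, and $\eta_k$ is a function of the clique $\{k\}\cup R(k)$.

The table takes $r=0$ and $\eps=0.05$. Its rows come from (\ref{esw}), Proposition \ref{other} below, and Theorem \ref{main}(i), respectively.
\[
\begin{array}{lccc}
n&10^3&10^4&10^5\\
\text{attainable under ESW's check alone}&0.998&0.9998&0.99998\\
\text{attainable with equation tests added}&0.61&0.95&0.99\\
\text{upper bound with separator tests added}&0.31&0.34&0.37
\end{array}
\]

The theorem tells the audience how to scale its tolerance.

\begin{corollary}
Fix $r\in(-1,1)$, and let the audience use either the separator tests or all tests. With tolerances $\eps_n$, the worst-case error in $\hat\rho_{1n}$ tends to zero if and only if $\eps_n\log n\to0$. With a fixed tolerance $\eps$,
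\[
1-\sup\hat\rho_{1n}\asymp n^{-(2/\pi)\arcsin\eps},
\]
where the implied constants depend only on $r$ and $\eps$.
\end{corollary}

\begin{proof}
The first claim follows from the two bounds, because the worst-case error increases with the tolerance. The second follows from $1-\tanh t=2/(1+e^{2t})$.
\end{proof}

The tests remain useful when none of them involves $x_n$.

\begin{corollary}\label{cor2}
Suppose that the model obtained by deleting $x_n$ passes its separator tests with tolerance $\eps$. Then
\[
\hat\rho_{1n}\le\frac{1+r}{2}+T(n,\eps).
\]
\end{corollary}

\begin{proof}
Let $P=P_{R(n)}$ and $g=Px_n$, so that $\hat\rho_{1n}=\hat E(x_1g)$ and $\|g\|\le1$. Since $\tanh$ is 1-Lipschitz, part (i) gives $\hat\rho_{1n}\le\langle x_1,g\rangle+T(n,\eps)$. Finally,
\[
\langle x_1,g\rangle=\langle Px_1,Px_n\rangle\le\tfrac14\|P(x_1+x_n)\|^2\le\frac{1+r}2.\qedhere
\]
\end{proof}

The term $(1+r)/2$ cannot be lowered. ESW's three-variable chain attains it, and that chain's only assumption involves $x_1$ and $x_3$ together.

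\medskip
\noindent\textit{General outline of the proof}

\noindent The analyst's estimate is a product of projections along a path in the junction tree. We split the error of each projection into two components. One is orthogonal to everything downstream, and the other to everything upstream. The tests bound the correlations between these components, one cut at a time.

We then combine the cuts by means of a single operator of norm at most $\eps$. This turns the problem into one about a scalar polynomial of degree less than $n$. The polynomial maps the unit disc into a hyperbola whose asymptotes make the angle $\arcsin\eps$ with the real axis. Its degree limits how far it can reach into that hyperbola, and the limit is (\ref{law}).

For the lower bound, we construct an exact version of the subsidy example, with lag coefficients taken from a fractional power.

\section{Other Tests and Imperfect Models}

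At zero tolerance, the three collections of tests are equivalent for a perfect model. At positive tolerance they are far from equivalent. In this section we use the linear version and set $r=0$.

\begin{proposition}\label{other}
Let $\eps\in(0,1)$ and $n\ge3$.

\noindent(i) Every model, perfect or not, that passes the equation tests satisfies
\[
\hat\rho_{1n}\le\eps\sqrt n\,\sqrt{1-\hat\rho_{1n}^2}.
\]

\noindent(ii) For some Gaussian $p$, the chain $1\to\dots\to n$ passes the equation tests and reports
\[
\hat\rho_{1n}\ge\left(1+\eps^{-2}\tan^2\psi\right)^{-(n-1)/2},\qquad\psi=\frac{\pi}{2(n-1)}.
\]

\noindent(iii) Let $n=2m+1$, where $m\ge4$ is a power of two. For some Gaussian $p$, an imperfect model passes all tests and reports
\[
\hat\rho_{1n}=\left(1+\frac{4-\eps^2}{\eps^2(m-1)}\right)^{-1/2}.
\]
\end{proposition}

\begin{proof}
(i) Solve the equations to get $x_n=c_1x_1+\sum_{k\ge2}c_k\eta_k$, and let $v^2=\sum_{k\ge2}c_k^2\|\eta_k\|^2$. The analyst reports $c_1/\sqrt{c_1^2+v^2}$. The tests give $|\langle x_1,\eta_k\rangle|\le\eps\|\eta_k\|$. Since $\langle x_1,x_n\rangle=0$, the Cauchy--Schwarz inequality gives $|c_1|\le\eps\sqrt n\,v$.

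(ii) Let $c=(1+\eps^{-2}\tan^2\psi)^{-1/2}$, so that $c\le\cos\psi$. We construct the variables so that $\rho_{1k}=\cos((k-1)\psi)$, starting from a Gaussian pair with $\rho_{12}=\cos\psi$. For $2\le k<n$, set
\[
x_{k+1}=c_kx_k+\sqrt{1-c_k^2}\,\left(-\eps v_k+\sqrt{1-\eps^2}\,\xi_k\right).
\]
Here $v_k$ is the standardized residual of $x_1$ on $x_k$, and $\xi_k$ is a new independent standard normal. This equation passes its test.

With $\phi=(k-1)\psi$, we have $\rho_{1,k+1}=c_k\cos\phi-\eps\sqrt{1-c_k^2}\sin\phi$. At $c_k=1$ this equals $\cos\phi$. At $c_k=c$ it equals $(c/\cos\psi)\cos(\phi+\psi)$, which is at most $\cos(\phi+\psi)$. Hence some $c_k\in[c,1)$ gives $\rho_{1,k+1}=\cos(\phi+\psi)$. At the end $\rho_{1n}=0$, while $\hat\rho_{1n}=\prod_k\rho_{k,k+1}\ge c^{n-1}$.

(iii) Take an $m\times m$ Hadamard matrix with rows $h_0=(1,\dots,1),h_1,\dots,h_{m-1}$. Let $a\in\mathbb R^m$ and $\xi\in\mathbb R^{m-1}$ be independent standard normal vectors, and put $t_k=h_k\cdot a/\sqrt m$. Define
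\[
x_1=t_0,\qquad b_k=\eps t_k+\sqrt{1-\eps^2}\,\xi_k\quad(1\le k<m),\qquad x_n=\frac{\sum_kb_k}{\sqrt{m-1}}.
\]
Then $r=0$. The model has a complete graph on $x_1,a_1,\dots,a_m$. It regresses $b_k$ on those $a_i$ with $h_{ki}=1$, and $x_n$ on all the $b_k$.

The estimated equation for $b_k$ is $b_k=\frac\eps2x_1+\frac\eps2t_k+\eta_k$, with $\|\eta_k\|^2=1-\eps^2/2$. In the estimated model, therefore, $x_n$ is $\frac\eps2\sqrt{m-1}\,x_1$ plus independent noise of variance $1-\eps^2/4$. This gives the formula.

Every variable is a linear function of $(a,b)$, whose covariance matrix has eigenvalues in $[1-\eps,1+\eps]$. If that matrix were the identity, the model would be correct. By Lemma \ref{basic}(b), it passes all tests.
\end{proof}

In both (ii) and (iii), $1-\hat\rho_{1n}=O(1/(\eps^2n))$, and (i) shows that this is the right order when $\eps^2n\ge1$. Thus ESW's check and the separator tests are complements. The check alone, or conditional-independence tests alone, leave the rate $1/n$ in place. Together they raise the number of variables needed for a given distortion to $\exp(\Theta(1/\eps))$.

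\section{Proof of Theorem \ref{main}}

Throughout, $\gamma=\arcsin\eps$ and $\tau=z(\eps)$. Note that $\gamma\le\tau$, $\gamma<\pi/2$ and $\cos\gamma=1/\cosh\tau$.

\subsection{Preliminaries: Junction Trees and Angles}

\textit{The analyst's estimate.} Let $C_0,\dots,C_d$ be a path in the junction tree, and let $S_j=C_{j-1}\cap C_j$. For $f\in H_{C_0}$ and $g\in H_{C_d}$,
\begin{equation}\label{product}
\hat E(fg)=\langle f,\;P_{S_1}P_{S_2}\cdots P_{S_d}\,g\rangle .
\end{equation}
Indeed, under $p_G$ each clique has its true distribution, and $x_{C_j}$ is independent of the earlier cliques on the path given $x_{S_j}$ (Cowell et al.\ (1999), Spiegler (2017)). Iterated expectations give (\ref{product}). For the linear version, apply this to the Gaussian distribution with the same covariance matrix as $p$.

\medskip
\noindent\textit{Angles.} For closed subspaces $E,F$ of a Hilbert space $K$, let $c(E,F)$ be the supremum of $|\langle e,f\rangle|$ over their unit balls. We use the following standard fact:
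\begin{equation}\label{dual}
\begin{gathered}
\text{if $E+F$ is dense in $K$ and $c(E,F)\le\eps<1$,}\\
\text{then $K=E^\perp+F^\perp$ and $c(E^\perp,F^\perp)\le\eps$.}
\end{gathered}
\end{equation}
This is trivial if $E=0$. Otherwise, $E+F$ is closed, and the projection onto $E$ along $F$ has norm $(1-c(E,F)^2)^{-1/2}$. Its adjoint has the same norm and projects onto $F^\perp$ along $E^\perp$, which gives (\ref{dual}).

\medskip
\noindent\textit{Two classical results.} The first is Parrott's (1978) theorem. Let $M\subseteq M'$ and $N$ be closed subspaces of a Hilbert space $H$, and let $\Pi$ be the projection onto $N$. Suppose that $X:M\to H$ and $Y:M'\to N$ have norm at most $\eps$, and that $\Pi X=Y|_M$. Then $X$ extends to an operator $X':M'\to H$ of norm at most $\eps$ with $\Pi X'=Y$. The real case follows from the complex case by taking real parts.

The second is Szeg\H{o}'s (1928) form of Bernstein's inequality. A complex polynomial $q$ of degree at most $d$ satisfies
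\begin{equation}\label{szego}
\max_{|\zeta|\le1}|q'(\zeta)|\le d\,\max_{|\zeta|=1}|\Im q(\zeta)|.
\end{equation}

We also need two elementary properties of the tests. The second is a form of Wielandt's inequality.

\begin{lemma}\label{basic}
Consider the linear version, with covariance matrix $\Sigma$.

\noindent(a) The bound $\kappa(A,B\mid C)\le\eps$ is preserved when variables are deleted from $A$ or $B$, or moved from these sets into $C$.

\noindent(b) If $(1-\eps)\Sigma_0\preceq\Sigma\preceq(1+\eps)\Sigma_0$ and $\kappa(A,B\mid C)=0$ under $\Sigma_0$, then $\kappa(A,B\mid C)\le\eps$ under $\Sigma$.
\end{lemma}

\begin{proof}
Write $Q_C(f)=\min_{h\in H_C}\|f-h\|^2$. Expanding the squares and rescaling $f$ and $g$ shows that $\kappa(A,B\mid C)\le\eps$ if and only if
\begin{equation}\label{Q}
(1-\eps)\,Q_C(f+g)\le(1+\eps)\,Q_C(f-g)
\end{equation}
for all $f\in H_{A\cup C}$ and $g\in H_{B\cup C}$.

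In (a), deletion is immediate. To move $A'\subseteq A$ and $B'\subseteq B$ into $C$, minimize both sides of (\ref{Q}) over $f+H_{A'}$ and $g+H_{B'}$. In (b), $Q_C$ lies between $1-\eps$ and $1+\eps$ times its counterpart under $\Sigma_0$. That counterpart takes the same value at $f+g$ and $f-g$, so (\ref{Q}) holds.
\end{proof}

\subsection{The Proof}

We begin with the scalar estimate that produces the constant.

\begin{lemma}\label{poly}
Let $d\ge1$, and let $q$ be a polynomial of degree at most $d$ with $q(0)=1$. Suppose that a continuous function $s\ge0$ on the unit circle satisfies
\begin{equation}\label{discs}
|q(\zeta)-\cosh2s(\zeta)|\le\eps\sinh2s(\zeta)\qquad(|\zeta|=1).
\end{equation}
Then $\max s\le T(d,\eps)$.
\end{lemma}

\begin{proof}
\textit{Step 1: The range of $q$.} Fix $\zeta$ on the circle, and write $q(\zeta)=x+iy$ and $c=\cosh2s(\zeta)$. Squaring (\ref{discs}) gives
\[
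2xc\ge(1-\eps^2)c^2+x^2+y^2+\eps^2\ge2c\sqrt{(1-\eps^2)(x^2+y^2+\eps^2)}.
\]
Hence $q(\zeta)$ lies in the convex set
\[
\Omega=\left\{x+iy:\ x\ge\cos\gamma\,\sqrt{1+y^2/\sin^2\gamma}\right\}.
\]
By Poisson's formula, $q$ maps the whole disc into $\Omega$. The open disc is mapped into the interior of $\Omega$, either by the open mapping theorem or because $q\equiv1$.

\smallskip
\noindent\textit{Step 2: A bound inside the disc.} The function $\cosh$ maps the strip $|\Im w|<\gamma$ onto the interior of $\Omega$, identifying only $w$ and $-w$. Therefore
\[
\Phi(\cosh w)=\tanh^2\frac{\pi w}{4\gamma}
\]
defines a holomorphic map from the interior of $\Omega$ into the unit disc, with $\Phi(1)=0$. Schwarz's lemma gives $|\Phi(q(\zeta))|\le|\zeta|$.

Write $q(\zeta)=\cosh w$ with $w$ in the strip. The Taylor coefficients of $\artanh$ and $\cosh$ are nonnegative. So $|w|\le\frac{4\gamma}\pi\artanh\sqrt{|\zeta|}$, and
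\begin{equation}\label{inside}
|q(\zeta)|\le\cosh\left(\frac{2\gamma}\pi\log\frac4{1-|\zeta|}\right)\qquad(|\zeta|<1).
\end{equation}

\smallskip
\noindent\textit{Step 3: Passing to the boundary.} Let $t=\max s=s(\zeta_0)$. By (\ref{discs}), $|q(\zeta_0)|\ge\cosh2t-\eps\sinh2t$, and $|\Im q|\le\eps\sinh2t$ on the circle. By (\ref{szego}), $|q'|\le d\eps\sinh2t$ on the disc.

Take $\zeta=(1-1/(d\cosh2\tau))\zeta_0$. Since $\eps(1+1/\cosh2\tau)=\tanh2\tau$,
\[
|q(\zeta)|\ge\cosh2t-\tanh2\tau\,\sinh2t=\frac{\cosh(2t-2\tau)}{\cosh2\tau}.
\]
Put $w_0=\frac{2\gamma}\pi\log(4d\cosh2\tau)$. Comparison with (\ref{inside}) yields
\[
\cosh(2t-2\tau)\le\cosh2\tau\,\cosh w_0\le\cosh(2\tau+w_0).
\]
Thus $t\le2\tau+w_0/2$. Finally, $\frac\gamma\pi\log4\le\tau$ and $\frac\gamma\pi\log\cosh2\tau\le\tau$, so $t\le\frac\gamma\pi\log d+4\tau$.
\end{proof}

In the next lemma, $U_j$ and $D_j$ stand for the variables upstream and downstream of the $j$th cut, and $V_j$ for those conditioned on. The notation $U\ominus V$ means the orthogonal complement of $V$ in $U$.

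\begin{lemma}\label{split}
Let $d\ge1$. In a real Hilbert space $H$, consider closed subspaces
\[
U_0\subseteq U_1\subseteq\dots\subseteq U_{d+1}=H,\qquad H=D_0\supseteq D_1\supseteq\dots\supseteq D_d,
\]
and closed subspaces $V_j\subseteq U_j\cap D_j$. For $j=0,\dots,d$, suppose that $U_j+D_j$ is dense in $H$ and that
\[
c(U_j\ominus V_j,\;D_j\ominus V_j)\le\eps .
\]
Let $e_j\in U_{j+1}\cap D_j$ be orthogonal to $V_j$, and let $\sigma^2=\sum_{j=0}^d\|e_j\|^2$. Then $\sum_je_j=\mu+\nu$, where
\[
\mu\perp D_d,\qquad\nu\perp U_0,\qquad\|\mu\|=\sigma\sinh s,\qquad\|\nu\|=\sigma\cosh s
\]
for some $s\in[0,T(d,\eps)]$.
\end{lemma}

\begin{proof}
We may assume $\sigma>0$.

\smallskip
\noindent\textit{Step 1: Splitting each $e_j$.} Let $M_j=D_j^\perp$ and $N_j=U_j^\perp$. The $M_j$ increase from $M_0=0$, and the $N_j$ decrease. Applying (\ref{dual}) in $K=V_j^\perp$ gives $V_j^\perp=M_j+N_j$ and $c(M_j,N_j)\le\eps$. So we can write
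\[
e_j=\mu_j+\nu_j,\qquad\mu_j\in M_j,\quad\nu_j\in N_j .
\]
For $i<j$, we have $e_j\perp\mu_i$ because $e_j\in D_i$. We also have $e_i\perp\nu_j$ because $e_i\in U_j$. Hence
\begin{equation}\label{gram}
\langle\mu_i,\mu_j\rangle=\langle\nu_i,\nu_j\rangle=-\langle\mu_i,\nu_j\rangle\qquad(i<j).
\end{equation}
Moreover $e_j\perp\mu_j$, so $\|\nu_j\|^2-\|\mu_j\|^2=\|e_j\|^2$.

Complexify $H$, with the inner product linear in its first argument. Let $\mu(\zeta)=\sum_j\zeta^j\mu_j$ and $\nu(\zeta)=\sum_j\zeta^j\nu_j$. For $|\zeta|=1$, the off-diagonal terms cancel by (\ref{gram}), leaving $\|\nu(\zeta)\|^2-\|\mu(\zeta)\|^2=\sigma^2$. There is therefore a continuous function $s\ge0$ on the circle with
\[
\|\mu(\zeta)\|=\sigma\sinh s(\zeta),\qquad\|\nu(\zeta)\|=\sigma\cosh s(\zeta).
\]

\smallskip
\noindent\textit{Step 2: Combining the cuts.} Let $\Pi_j$ be the projection onto $N_j$. We claim that some real operator $X:M_d\to H$ of norm at most $\eps$ satisfies
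\begin{equation}\label{X}
\Pi_jX=\Pi_j\ \text{ on }M_j\qquad(j=0,\dots,d).
\end{equation}
This is a form of Arveson's (1975) distance formula, and it follows by induction. Suppose that $X$ is defined on $M_j$ and satisfies (\ref{X}) up to $j$. The restriction $Y$ of $\Pi_{j+1}$ to $M_{j+1}$ has norm at most $\eps$. Since $N_{j+1}\subseteq N_j$, on $M_j$ we have
\[
\Pi_{j+1}X=\Pi_{j+1}\Pi_jX=\Pi_{j+1}\Pi_j=Y .
\]
Parrott's theorem extends $X$ to $M_{j+1}$ as required.

\smallskip
\noindent\textit{Step 3: The polynomial.} For $|\zeta|=1$, define
\begin{align*}
\sigma^2q(\zeta)&=\|\mu(\zeta)\|^2+\|\nu(\zeta)\|^2+2\langle X\mu(\zeta),\nu(\zeta)\rangle\\
&=\sum_{i,j}\zeta^{i-j}\Big[\langle\mu_i,\mu_j\rangle+\langle\nu_i,\nu_j\rangle+2\langle X\mu_i,\nu_j\rangle\Big].
\end{align*}
If $i\le j$, then $\mu_i\in M_j$, and (\ref{X}) gives $\langle X\mu_i,\nu_j\rangle=\langle\mu_i,\nu_j\rangle$. The bracket thus vanishes for $i<j$, by (\ref{gram}), and it equals $\|e_j\|^2$ for $i=j$. So $q$ is a polynomial of degree at most $d$ with $q(0)=1$.

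Since $\|X\|\le\eps$, the first expression for $q$ gives (\ref{discs}). Lemma \ref{poly} yields $s(1)\le T(d,\eps)$. Take $\mu=\mu(1)\in M_d$ and $\nu=\nu(1)\in N_0$.
\end{proof}

\begin{proof}[Proof of part (i)]
Let $f\in H_{C_0}$ and $g\in H_{C_d}$ be unit vectors, where $C_0,\dots,C_d$ is a path in the junction tree. Write $\rho=\langle f,g\rangle$ and $\hat\rho=\hat E(fg)$. The latter is the estimated correlation, because variances within a clique are correct. If $d=0$, then $\hat\rho=\rho$. So assume $1\le d<n$.

Let $H$ be the closure of $H_{C_0}+\dots+H_{C_d}$. For $1\le j\le d$, set
\[
U_j=\overline{H_{C_0}+\dots+H_{C_{j-1}}},\qquad D_j=\overline{H_{C_j}+\dots+H_{C_d}},\qquad V_j=H_{S_j}.
\]
Also set $U_0=V_0=\mathbb Rf$ and $D_0=U_{d+1}=H$. The angle condition of Lemma \ref{split} is trivial for $j=0$. For $j\ge1$, it follows from the separator test for the edge between $C_{j-1}$ and $C_j$.

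Let $g_{d+1}=g$, and for $j=d,\dots,0$ let $g_j$ be the projection of $g_{j+1}$ onto $V_j$. By (\ref{product}), $g_0=\hat\rho f$. Put $e_j=g_{j+1}-g_j$. Then $e_j\perp V_j$, and both $g_j$ and $g_{j+1}$ lie in $U_{j+1}\cap D_j$. Telescoping gives
\[
\sum_je_j=g-\hat\rho f,\qquad\sigma^2=\sum_j\left(\|g_{j+1}\|^2-\|g_j\|^2\right)=1-\hat\rho^2 .
\]
By Lemma \ref{split}, $g-\hat\rho f=\mu+\nu$ with $\mu\perp g$ and $\nu\perp f$. Taking the inner product with $f$, we get
\[
|\rho-\hat\rho|=|\langle f,\mu\rangle|=|\langle f-\rho g,\mu\rangle|\le\sqrt{1-\rho^2}\,\sqrt{1-\hat\rho^2}\,\sinh T(d,\eps).
\]
If either correlation is $\pm1$, the two are equal. Otherwise, the identity
\[
\sinh\big(z(\rho)-z(\hat\rho)\big)=\frac{\rho-\hat\rho}{\sqrt{1-\rho^2}\,\sqrt{1-\hat\rho^2}}
\]
gives $|z(\rho)-z(\hat\rho)|\le T(d,\eps)\le T(n,\eps)$.
\end{proof}

\begin{proof}[Proof of part (ii)]
The distribution will be Gaussian, so it suffices to treat the linear version. Let $m=\lfloor n/2\rfloor-1$ and $\alpha=2\gamma/\pi\in(0,1)$.

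\smallskip
\noindent\textit{Step 1: The distribution and the model.} For $\lambda>0$ and $|\zeta|\le1$, define
\[
w(\zeta)=\lambda(1-\zeta)^\alpha,\qquad y(\zeta)=\frac{w(\zeta)-1}{w(\zeta)+1}=\sum_{\ell\ge0}y_\ell\zeta^\ell .
\]
The values of $w$ lie in the sector $|\arg w|\le\gamma$. Hence $|y|\le1$ and
\begin{equation}\label{lens}
|y\sin\gamma+i\cos\gamma|^2=1-\frac{4\sin\gamma}{|w+1|^2}\big(\sin\gamma\,\Re w-\cos\gamma\,\Im w\big)\le1 .
\end{equation}
Let $Y$ be the real lower-triangular $m\times m$ matrix with $Y_{ki}=y_{k-i}$ for $k\ge i$. It is a compression of multiplication by $y$ on the Hardy space $H^2$. Therefore $\|Y\|\le1$. By (\ref{lens}), the matrix
\[
Z=Y\sin\gamma+iI\cos\gamma
\]
also has norm at most one. (Contractions with this property were studied by Arlinskii (1987).)

Let $a,b\in\mathbb R^m$ be jointly Gaussian, each with mean zero and identity covariance, and with $E(ba^\top)=Y$. Set
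\[
x_1=\frac1{\sqrt m}\sum_ia_i,\qquad x_n=\frac1{\sqrt m}\sum_kb_k .
\]
The model has the $2m+2\le n$ variables $x_1,a_1,\dots,a_m,b_1,\dots,b_m,x_n$, in this order. Its parent sets are as follows:
\begin{itemize}
\item the parents of $a_i$ are $x_1,a_1,\dots,a_{i-1}$;
\item the parents of $b_k$ are $a_k,\dots,a_m,b_1,\dots,b_{k-1}$;
\item the parents of $x_n$ are $b_1,\dots,b_m$.
\end{itemize}
Each parent set is a clique, so the model is perfect.

The parents of $b_k$ are orthonormal, and only $a_k$ can be correlated with $b_k$. The estimated equation is thus $b_k=y_0a_k+\eta_k$. It follows that $\hat\rho_{1n}=y_0=(\lambda-1)/(\lambda+1)$, that is,
\[
z(\hat\rho_{1n})=\tfrac12\log\lambda .
\]

\smallskip
\noindent\textit{Step 2: The model passes all tests.} The graph is covered by the two cliques $A^+=\{x_1,a_1,\dots,a_m\}$ and $B^+=\{b_1,\dots,b_m,x_n\}$. Between them, $a_i$ is linked to $b_k$ exactly when $k\le i$, and there are no other links.

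Suppose that $C$ separates nonempty sets $A$ and $B$. These sets cannot meet the same clique, so we may assume $A\subseteq A^+$ and $B\subseteq B^+$. Then no link joins $A^+\setminus C$ to $B^+\setminus C$. Let $j$ be the largest index with $a_j\notin C$, or $j=0$ if there is none. It follows that $C$ contains
\[
S=\{a_{j+1},\dots,a_m,b_1,\dots,b_j\}.
\]
By Lemma \ref{basic}(a), it suffices to bound $\kappa(A^+\setminus S,\,B^+\setminus S\mid S)$. The variables $x_1$ and $x_n$ can be ignored here, since they lie in the spans of $a$ and $b$. The cases $j=0$ and $j=m$ are then trivial.

For $0<j<m$, split all vectors and matrices into blocks after index $j$, so that $Y_{12}=Z_{12}=0$. The variables in $S$ are orthonormal. For real vectors $u$ and $v$, the residuals of $u\cdot a_{\le j}$ and $v\cdot b_{>j}$ on $S$ have covariance $v^\top Y_{21}u$. Their variances are
\[
|u|^2-|Y_{11}u|^2\qquad\text{and}\qquad|v|^2-|Y_{22}^\top v|^2 .
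\]
The matrix $\left(\begin{smallmatrix}I&Z^*\\Z&I\end{smallmatrix}\right)$ is positive semidefinite. Apply the Cauchy--Schwarz inequality for this form to the vectors $(u,0,-Z_{11}u,0)$ and $(0,-Z_{22}^*v,0,v)$. The result is
\[
|v^\top Z_{21}u|^2\le\big(|u|^2-|Z_{11}u|^2\big)\big(|v|^2-|Z_{22}^*v|^2\big).
\]
Now $Z_{21}=\eps Y_{21}$. Because $u$, $v$ and $Y$ are real, each factor on the right is $\eps^2$ times the corresponding residual variance. The correlation between the residuals is therefore at most $\eps$ in absolute value.

\smallskip
\noindent\textit{Step 3: The true correlation.} Let $F$ be the Fej\'er probability measure on the circle, with density $m^{-1}|1+\zeta+\dots+\zeta^{m-1}|^2$. Then
\[
\rho_{1n}=\sum_{\ell<m}\Big(1-\frac\ell m\Big)y_\ell=\int\Re y\,dF .
\]
By dominated convergence, this is continuous in $\lambda$. It tends to $-1$ as $\lambda\to0$ and to $1$ as $\lambda\to\infty$. Choose $\lambda$ so that $\rho_{1n}=r$.

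Let $k_0=\cosh^2\tau=1/\cos^2\gamma$ and $x=\Re w\ge0$. Since $|w|^2\le k_0x^2$,
\[
\Re\frac1{1+w}=\frac{1+x}{1+2x+|w|^2}\ge\frac1{1+k_0x}.
\]
Hence $\Re y\le h(k_0\Re w)$, where $h(t)=(t-1)/(t+1)$ is concave on $[0,\infty)$. By Jensen's inequality, $r\le h(k_0\lambda J)$, where $J=\int\Re(1-\zeta)^\alpha\,dF$.

The number $mJ$ is the coefficient of $\zeta^{m-1}$ in $(1-\zeta)^{\alpha-2}$. Therefore
\[
J=\prod_{k=2}^m\Big(1-\frac\alpha k\Big)\le\Big(\frac{m+1}2\Big)^{-\alpha}\le\Big(\frac n6\Big)^{-\alpha}.
\]
Since $z(h(t))=\frac12\log t$, we conclude that
\[
z(\hat\rho_{1n})-z(r)\ge-\tfrac12\log(k_0J)\ge\frac\gamma\pi\log n-\frac\gamma\pi\log6-\log\cosh\tau .
\]
Each of the two subtracted terms is at most $\tau$.
\end{proof}

\section{Conclusion}

Testing a model's conditional independences with a fixed tolerance never eliminates false correlations, but the right tests make them exponentially more expensive. For a perfect model, one test per junction-tree edge does essentially all that such tests can do. The distortion that remains is $\pi^{-1}\arcsin(\eps)\log n$ on Fisher's scale, whatever the true correlation. An audience that wants uniformly accurate conclusions must therefore let its tolerance shrink faster than $1/\log n$, and this is enough.

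Three questions remain. We have determined the worst case only up to a multiple of $z(\eps)$, and an exact formula for finite $n$ is open. Our extremal graph is dense, and we have not determined the worst case when each equation has a bounded number of regressors. Finally, like ESW, we work with population moments. In the linear version, part (i) applies unchanged to a sample covariance matrix, even if the model was chosen after seeing the sample. It then bounds the distance to the sample correlation. The best design of tests under sampling error is a separate problem.

\section*{Appendix: Residual Tests for Imperfect Models}

Proposition \ref{other}(iii) shows that conditional-independence tests do little to restrain an imperfect model. For linear models, the audience can use the fitted residuals instead. For each $j<n$, let it require that the largest canonical correlation between $(\eta_1,\dots,\eta_j)$ and $(\eta_{j+1},\dots,\eta_n)$ be at most $\eps$. This is the unconditional setting of McCarthy and Schwartz (1965), and Lemma \ref{split} covers it directly.

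\begin{proposition}
If a linear recursive model passes these $n-1$ tests, then every linear combination $f$ of its variables satisfies
\[
e^{-2T(n,\eps)}\,\widehat{\Var}(f)\le\Var(f)\le e^{2T(n,\eps)}\,\widehat{\Var}(f).
\]
\end{proposition}

\begin{proof}
Write $f=\sum_kc_k\eta_k$. Apply Lemma \ref{split} with $d=n-1$, $V_j=0$ and $e_j=c_{j+1}\eta_{j+1}$. Take $U_j$ to be the span of $\eta_1,\dots,\eta_j$, and $D_j$ the span of $\eta_{j+1},\dots,\eta_n$. Then $\sigma^2=\widehat{\Var}(f)$. By the triangle inequality, $\|f\|=\|\mu+\nu\|$ lies between $\sigma e^{-s}$ and $\sigma e^{s}$.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Arlinskii, Yu. (1987). A class of contractions in Hilbert space. \emph{Ukrainian Math. J.} 39.
\item Arveson, W. (1975). Interpolation problems in nest algebras. \emph{J. Funct. Anal.} 20, 208--233.
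\item Boix-Adser\`a, E., G. Bresler and F. Koehler (2021). Chow-Liu++: Optimal prediction-centric learning of tree Ising models. arXiv:2106.03969.
\item Cinelli, C. and C. Hazlett (2020). Making sense of sensitivity: Extending omitted variable bias. \emph{J. Roy. Statist. Soc. B} 82, 39--67.
\item Cowell, R., A. P. Dawid, S. Lauritzen and D. Spiegelhalter (1999). \emph{Probabilistic Networks and Expert Systems}. Springer.
\item Denisov, S. (2016). The growth of polynomials orthogonal on the unit circle with respect to a weight $w$ that satisfies $w,1/w\in L^\infty(\mathbb T)$. arXiv:1611.00267.
\item Drton, M., L. Henckel, B. Hollering and P. Misra (2024). Faithlessness in Gaussian graphical models. arXiv:2404.05306.
\item Eliaz, K., R. Spiegler and Y. Weiss (2019). Cheating with (recursive) models. arXiv:1911.01251.
\item Eliaz, K., R. Spiegler and Y. Weiss (2021). Cheating with models. \emph{Amer. Econ. Rev.: Insights} 3, 417--434.
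\item Granger, C. and R. Joyeux (1980). An introduction to long-memory time series models and fractional differencing. \emph{J. Time Ser. Anal.} 1, 15--29.
\item Helson, H. and G. Szeg\H{o} (1960). A problem in prediction theory. \emph{Ann. Mat. Pura Appl.} 51, 107--138.
\item Kenig, B. (2021). Approximate implication with d-separation. arXiv:2105.14463.
\item Kolmogorov, A. and Yu. Rozanov (1960). On strong mixing conditions for stationary Gaussian processes. \emph{Theory Probab. Appl.} 5, 204--208.
\item Kwapie\'n, S. and A. Pe\l czy\'nski (1970). The main triangle projection in matrix spaces and its applications. \emph{Studia Math.} 34.
\item McCarthy, C. and J. Schwartz (1965). On the norm of a finite Boolean algebra of projections, and applications to theorems of Kreiss and Morton. \emph{Comm. Pure Appl. Math.} 18, 191--201.
\item Nikolski, N. (2013). Sublinear dimension growth in the Kreiss Matrix Theorem. \emph{Algebra i Analiz} 25.
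\item Parrott, S. (1978). On a quotient norm and the Sz.-Nagy--Foia\c{s} lifting theorem. \emph{J. Funct. Anal.} 30, 311--328.
\item Pearl, J. (2009). \emph{Causality}, 2nd ed. Cambridge University Press.
\item Shipley, B. (2000). A new inferential test for path models based on directed acyclic graphs. \emph{Structural Equation Modeling} 7, 206--218.
\item Spiegler, R. (2016). Bayesian networks and boundedly rational expectations. \emph{Quart. J. Econ.} 131, 1243--1290.
\item Spiegler, R. (2017). ``Data monkeys'': A procedural model of extrapolation from partial statistics. \emph{Rev. Econ. Stud.} 84, 1818--1841.
\item Szeg\H{o}, G. (1928). \"Uber einen Satz des Herrn Serge Bernstein. \emph{Schriften der K\"onigsberger Gelehrten Gesellschaft} 5, 59--70.
\end{list}

\end{document}
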